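\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{hyperref}

\def\er{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\ve{\varepsilon}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Hypercontractivity and moment comparison for centered log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\|f(\frac qp X)\|_p \leq \|f(X)\|_q$ for every mean zero log-concave random vector $X$ in any dimension, every convex $f \geq 0$ and all $p \geq q \geq q_0$, where $q_0$ is an absolute constant. The factor $\frac qp$ is optimal, and with $\frac{q-1}{p-1}$ in its place the inequality holds for all $p \geq q>1$. This log-concave counterpart of the Bonami--Nelson theorem tensorizes and gives moment comparison for vector-valued chaoses. We also find, for all $p>q>0$, the best constant comparing the $p$-th and $q$-th moments of an arbitrary, not necessarily symmetric, gauge of $X$. The main tool is the sharp dilation inequality $\Pr(X \notin tK) \leq e^{t-1}\Pr(X \notin K)^t$, which we establish for all convex sets $K$ and $t \geq 1$.
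\end{abstract}

\section{Introduction}

For a real random variable $Y$ put $\|Y\|_p=(\Ex|Y|^p)^{1/p}$. Reverse H\"older inequalities $\|Y\|_p \leq C_{p,q}\|Y\|_q$ are a basic tool of convex geometry and of probability in Banach spaces. For Gaussian and Rademacher vectors they are a consequence of hypercontractivity. If $X$ is such a vector, then the theorems of Bonami \cite{Bon} and Nelson \cite{Nel}, together with Jensen's inequality, give
\begin{equation}\label{eq:hyper}
\|f(\rho X)\|_p \leq \|f(X)\|_q \qquad \text{for every convex } f:\er^n \to [0,\infty),
\end{equation}
where $p \geq q>1$ and $\rho=\sqrt{(q-1)/(p-1)}$. When $f$ is a norm, this is the Khintchine--Kahane inequality with constant $1/\rho$. Unlike that inequality, \eqref{eq:hyper} tensorizes, and so it also controls vector-valued polynomial chaoses, see \cite{Bor79, KW}.

A random vector is log-concave if it has a density $e^{-V}$ on the affine hull of its support, with $V$ convex and possibly infinite \cite{Bor74}. We call it centered if it has mean zero. Throughout, $\cE$ is an exponential random variable with mean $1$. On the real line the comparison of moments is well understood. By a theorem of Barlow, Marshall and Proschan \cite{BMP}, the variable $\cE$ has the largest ratio $\|Y\|_p/\|Y\|_q$ among nonnegative or symmetric log-concave $Y$. Murawski \cite{Mur} proved that $\|Y\|_p \leq \frac pq\|Y\|_q$ for centered log-concave $Y$ and $p \geq q \geq 1$, and that this fails without centering. Best constants in the centered case were studied in \cite{Eit, MRTT}.

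In higher dimensions the standard tool is the following form of Borell's lemma, due to Lov\'asz and Simonovits \cite{LS} and Gu\'edon \cite{Gue}.

\begin{theorem}\label{thm:LS}
If $X$ is a log-concave random vector and $K$ is an origin-symmetric convex set, then $\Pr(X \notin tK) \leq \Pr(X \notin K)^{(t+1)/2}$ for $t \geq 1$.
\end{theorem}

This estimate requires the symmetry of $K$ and makes no use of the barycenter of $X$. It leads to \eqref{eq:hyper} for even $f$ only, with $\rho=q/(2p-q)$. The localization method behind it is poorly suited to centered vectors, since centering imposes $n$ constraints. In this article we show that centering alone gives \eqref{eq:hyper} for all convex functions, and for large exponents we find the best $\rho$.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let $X$ be a centered log-concave random vector in $\er^n$ and let $f:\er^n \to [0,\infty)$ be convex.
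\begin{itemize}
\item[(a)] For $p \geq q \geq q_0$ we have $\|f(\frac qp X)\|_p \leq \|f(X)\|_q$.
\item[(b)] For $p \geq q>1$ we have $\|f(\frac{q-1}{p-1} X)\|_p \leq \|f(X)\|_q$.
\end{itemize}
The factor $\frac qp$ cannot be replaced by any larger number, even for $n=1$ and at the cost of a multiplicative constant on the right-hand side.
\end{theorem}

Thus the factor $p/q$ from \cite{Mur} is, for large exponents, exactly the reciprocal of the hypercontractivity constant of the class of centered log-concave vectors. Part (b) is the Bonami--Nelson inequality with the square root removed. Our proof gives a very large $q_0$, and we do not know the best $\rho$ for smaller exponents. Part (a) is false for $q=2$, see Lemma \ref{lem:opt}.

Tensorization yields the analogue of Borell's inequality for chaoses \cite{Bor79}.

\begin{corollary}\label{cor:chaos}
Let $X_1,\ldots,X_k$ be independent centered log-concave vectors and let
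\[
Q=\sum_{i_1<\ldots<i_d} A_{i_1,\ldots,i_d}(X_{i_1},\ldots,X_{i_d}),
\]
where $A_{i_1,\ldots,i_d}$ are $d$-linear maps into a normed space $(B,\|\cdot\|_B)$. Then for $p \geq q>1$
\[
(\Ex\|Q\|_B^p)^{1/p} \leq \Big(\frac{p-1}{q-1}\Big)^d(\Ex\|Q\|_B^q)^{1/q}.
\]
For $q \geq q_0$ the constant may be replaced by $(p/q)^d$.
\end{corollary}

Products of independent copies of $\cE-1$ show that the base here cannot be smaller than $\|\cE-1\|_p/\|\cE-1\|_q=\frac pq(1+O(\frac{\log q}{q}))$ as $q \to \infty$.

A \emph{gauge} is a convex, positively homogeneous function $N:\er^n \to [0,\infty)$. We do not assume that $N(x)=N(-x)$. For gauges we obtain the best constants for all exponents.

\begin{theorem}\label{thm:gauge}
Let $X$ be a centered log-concave random vector in $\er^n$ and let $N$ be a gauge. Then for $p \geq q>0$
\[
\|N(X)\|_p \leq e^{1/q-1/p}\,\frac{\Gamma(p+1)^{1/p}}{\Gamma(q+1)^{1/q}}\,\|N(X)\|_q,
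\]
with equality for $X=\cE-1$ and $N(x)=x_+$. If moreover $X$ is uniform on a convex body in $\er^n$, then the function
\[
p \mapsto \Big[\Big(1+\frac1n\Big)^n\binom{n+p}{n}\,\Ex N(X)^p\Big]^{1/p}
\]
is nonincreasing on $(0,\infty)$. It is constant for a cone and a suitable $N(x)=\scal{\theta}{x}_+$.
\end{theorem}

The first inequality was known for the positive part of a linear functional, where it follows from \cite{BMP} and Gr\"unbaum's inequality, cf.\ \cite[Section 3]{Mur}. We make no claim of optimality within the smaller class of symmetric norms.

Theorem \ref{thm:main}(a) and Theorem \ref{thm:gauge} rest on the following centered version of Theorem \ref{thm:LS}. Recall that a function is quasi-convex if its sublevel sets are convex.

\begin{theorem}\label{thm:dil}
Let $X$ be a centered log-concave random vector in $\er^n$. For every convex Borel set $K$ and $t \geq 1$
\begin{equation}\label{eq:dil}
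\Pr(X \notin tK) \leq e^{t-1}\,\Pr(X \notin K)^t.
\end{equation}
Consequently, for every quasi-convex Borel function $f \geq 0$ and all $p \geq q>0$
\begin{equation}\label{eq:quasi}
\|f(\tfrac qp X)\|_p \leq e^{1/q-1/p}\,\|f(X)\|_q.
\end{equation}
Equality holds for $X=\cE-1$, $K=(-\infty,a]$ and $f=\1_{(a,\infty)}$ with $a \geq 0$.
\end{theorem}

Instead of localizing, we cut the complement of $K$ into the cells of a power diagram and apply log-concavity to each cell. Power diagrams with prescribed masses go back to \cite{AHA}. Their behavior under Minkowski addition was used in \cite{BCMO} to discretize displacement convex functionals. The closest earlier argument is Zhang's recent proof of Lata{\l}a's conjecture on weak and strong moments \cite{Zha}, which interpolates between measures conditioned on the maximizing functional. Our proof of Theorem \ref{thm:dil} is inspired by it. The passage between hypercontractivity and entropy is due to Gross \cite{Gro}, and entropy bounds were derived from dilation inequalities for symmetric sets by Tsuji \cite{Tsu}. The proof of Theorem \ref{thm:main}(b) is of a different nature and relies on Kolesnikov's curvature bound \cite{Kol}.

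In Section \ref{section:power} we prove a Brunn--Minkowski inequality for complements of convex sets. Section \ref{section:mean} deduces Theorems \ref{thm:dil} and \ref{thm:gauge} from it. Section \ref{section:convex} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:chaos}.

\section{Power diagrams}\label{section:power}

In this section $\mu$ is a log-concave probability measure with a density on $\er^n$. By the Pr\'ekopa--Leindler inequality, for convex sets $A,B$ of positive measure and $\lambda \in (0,1)$ we have
\begin{equation}\label{eq:BM}
\mu(\lambda A+(1-\lambda)B) \geq M_\lambda(\mu(A),\mu(B)),
\end{equation}
where $M_\lambda(a,b)=a^\lambda b^{1-\lambda}$. If $\mu$ is uniform on a convex body, the Brunn--Minkowski inequality allows us to take $M_\lambda(a,b)=(\lambda a^{1/n}+(1-\lambda)b^{1/n})^n$ instead. Below $M_\lambda$ may be either of these means. Both are continuous and homogeneous of degree one.

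\bigskip
\noindent\textbf{Notation. } Fix distinct vectors $\theta_0=0,\theta_1,\ldots,\theta_k$ in $\er^n$. For $c \in \er^k$ put $c_0=0$ and
\[
C_i(c)=\{x:\ \scal{\theta_i}{x}-c_i \geq \scal{\theta_j}{x}-c_j \text{ for all } 0 \leq j \leq k\}, \qquad 0 \leq i \leq k.
\]
These convex cells cover $\er^n$, and any two of them meet in a null set. The cell $C_0(c)$ is the polyhedron $\{x: \scal{\theta_j}{x} \leq c_j \text{ for } 1 \leq j \leq k\}$.

\bigskip

The inequalities defining a cell are linear in $(x,c)$, which gives the following.

\begin{fact}\label{fact:cells}
For $c,c' \in \er^k$, $\lambda \in (0,1)$ and every $i$ we have
\[
\lambda C_i(c)+(1-\lambda)C_i(c') \subset C_i(\lambda c+(1-\lambda)c').
\]
\end{fact}

The next lemma is known \cite{AHA}. We recall its short proof.

\begin{lemma}\label{lem:masses}
If $w_0,\ldots,w_k>0$ sum to $1$, then there is $c' \in \er^k$ with $\mu(C_i(c'))=w_i$ for all $i$.
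\end{lemma}

\begin{proof}
Let $\Phi(c)=\int \max_i(\scal{\theta_i}{x}-c_i)\,d\mu(x)+\sum_i w_ic_i$, where $i$ ranges over $0,\ldots,k$. We have
\[
\Phi(c) \geq \sum_i w_i\big(c_i-\min_j c_j\big)-\int\max_i|\scal{\theta_i}{x}|\,d\mu(x).
\]
Since $c_0=0$, the right-hand side tends to infinity with $|c|$, so $\Phi$ attains its minimum. For each $c$ the maximizing index is unique for almost every $x$. Hence $\partial_i\Phi(c)=w_i-\mu(C_i(c))$ for $i \geq 1$, and a minimizer has the required property.
\end{proof}

For $\delta \in (0,1)$ let $D_\delta$ be the floating body of $\mu$, that is, the convex set of all $x$ such that every closed half-space containing $x$ has measure at least $\delta$.

\begin{theorem}\label{thm:compl}
For every convex set $K$ with $\mu(K^c)>0$ and all $\lambda,\delta \in (0,1)$
\[
\mu\big((\lambda K+(1-\lambda)D_\delta)^c\big) \geq M_\lambda(\mu(K^c),\delta).
\]
\end{theorem}

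\begin{proof}
We may assume that $K \neq \emptyset$. The closure of $K$ has the same measure as $K$ and is a decreasing intersection of polyhedra. Enlarging $K$ can only decrease the left-hand side, so it suffices to treat $K=C_0(c)$. Removing all indices $i \geq 1$ with $\mu(C_i(c))=0$ enlarges the remaining cells by null sets only. We may therefore assume that $m_i:=\mu(C_i(c))>0$ for $i \geq 1$. Put $m=\sum_{i \geq 1} m_i=\mu(K^c)$.

Fix $\delta' \in (0,\delta)$. By Lemma \ref{lem:masses} there is $c'$ with $\mu(C_i(c'))=\delta' m_i/m$ for $i \geq 1$ and $\mu(C_0(c'))=1-\delta'$. The half-space $\{\scal{\theta_i}{x} \geq c_i'\}$ lies, up to a null set, outside $C_0(c')$. Its measure is thus less than $\delta$, and it does not meet $D_\delta$. Hence $D_\delta \subset C_0(c')$.

Let $c''=\lambda c+(1-\lambda)c'$. By Fact \ref{fact:cells} with $i=0$ we have $\lambda K+(1-\lambda)D_\delta \subset C_0(c'')$. By the same fact with $i \geq 1$ and by \eqref{eq:BM},
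\[
\mu(C_0(c'')^c)=\sum_{i \geq 1}\mu(C_i(c'')) \geq \sum_{i \geq 1}M_\lambda\Big(m_i,\frac{\delta' m_i}{m}\Big)=M_\lambda(m,\delta').
\]
It remains to let $\delta' \to \delta$.
\end{proof}

\section{Log-concave random vectors with mean 0}\label{section:mean}

The affine hull of the support of a centered vector is a linear subspace. After restricting all sets and functions to it, we may and will assume that the law $\mu$ of $X$ has a density. We use the following classical result, see \cite{Gru} and \cite[Lemma 5.12]{LV}.

\begin{theorem}[Gr\"unbaum's inequality]\label{thm:Gru}
If $\mu$ is centered and log-concave, then $0 \in D_{1/e}$. If $\mu$ is centered and uniform on a convex body in $\er^n$, then $0 \in D_{\delta_n}$, where $\delta_n=(1+1/n)^{-n}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:dil}]
Assume that $t>1$ and $\mu((tK)^c)>0$. Apply Theorem \ref{thm:compl} to the set $tK$ with $\lambda=1/t$ and $\delta=1/e$. Since $0 \in D_{1/e}$, the set $\lambda (tK)+(1-\lambda)D_{1/e}$ contains $K$. Therefore
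\[
\mu(K^c) \geq \mu((tK)^c)^{1/t}e^{-(1-1/t)},
\]
which is \eqref{eq:dil}.

To prove \eqref{eq:quasi}, put $t=p/q$, $m(u)=\Pr(f(X)>u)$ and $H(u)=\int_0^u qv^{q-1}m(v)\,dv$. Then $H(u) \geq u^qm(u)$. Applying \eqref{eq:dil} to the sets $\{f \leq u\}$ we get
\[
\Ex f(X/t)^p \leq e^{t-1}\int_0^\infty pu^{p-1}m(u)^t\,du \leq e^{t-1}\int_0^\infty tH^{t-1}H'\,du=e^{t-1}(\Ex f(X)^q)^t.
\]
The equality cases follow from $\Pr(\cE-1>a)=e^{-1-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Let $p>q$ and $m(u)=\Pr(N(X)>u)$, and assume that $\Ex N(X)^q>0$. For $a>0$ put $S_a(u)=e^{-1-u/a}$ in the general case, and $S_a(u)=\delta_n(1-u/a)_+^n$ in the case of a convex body. The integral $\int_0^\infty ru^{r-1}S_a(u)\,du$ equals $a^r\Gamma(r+1)/e$ in the first case and $a^r\delta_n/\binom{n+r}{n}$ in the second. Choose $a$ so that
\begin{equation}\label{eq:match}
\int_0^\infty u^{q-1}(m(u)-S_a(u))\,du=0.
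\end{equation}
It is enough to show that the same integral with $p$ in place of $q$ is nonpositive.

We have $\{N \leq \lambda v\}=\lambda\{N \leq v\}$. Hence Theorems \ref{thm:compl} and \ref{thm:Gru} give
\[
m(\lambda v) \geq M_\lambda(m(v),S_a(0)) \qquad \text{whenever } m(v)>0,\ \lambda \in (0,1).
\]
In both cases $M_\lambda(S_a(v),S_a(0)) \geq S_a(\lambda v)$. So if $m(v)>S_a(v)$, then $m \geq S_a$ on $(0,v)$. It follows that there is $u_0 \in [0,\infty]$ with $m \geq S_a$ on $(0,u_0)$ and $m \leq S_a$ on $(u_0,\infty)$. If $u_0=\infty$, then $m=S_a$ almost everywhere by \eqref{eq:match}. Otherwise, again by \eqref{eq:match},
\[
\int_0^\infty u^{p-1}(m-S_a)\,du=\int_0^\infty (u^{p-q}-u_0^{p-q})\,u^{q-1}(m-S_a)\,du \leq 0.
\]
Finally, $m=S_1$ for $X=\cE-1$ and $N(x)=x_+$. Likewise $m=S_a$ for a cone and $N(x)=\scal{\theta}{x}_+$, where $\theta$ is the inner normal to its base and $a$ is the value of $N$ at the apex.
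\end{proof}

\section{Convex functions}\label{section:convex}

A convex function $f:\er^n \to [0,\infty)$ is the increasing limit of functions $\max(0,\ell_1,\ldots,\ell_k)$ with $\ell_i$ affine, and we may add to these a positive constant tending to zero. So in proving (a) and (b) we assume that $f$ is a maximum of finitely many affine functions and that $\inf f>0$. We call such functions \emph{polyhedral}.

\subsection{Proof of Theorem \ref{thm:main}(a)}

We have to remove the factor $e^{1/q-1/p}$ from \eqref{eq:quasi}. We work with the infinitesimal form of the inequality.

\begin{proposition}\label{prop:ent}
There is $q_0$ such that if $q \geq q_0$, $f$ is polyhedral and $F=f^q$ satisfies $\Ex F(X)=1$, then
\[
\Ex F(X)\log F(X) \leq \Ex\scal{X}{\nabla F(X)}.
\]
\end{proposition}

To see that this suffices, put $r=qe^s$ and $F_s(x)=f(e^{-s}x)^r/\Ex f(e^{-s}X)^r$ for $s \geq 0$. Since $f$ is Lipschitz and bounded away from zero, and $X$ has all moments, we may differentiate under the expectation:
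\[
\frac{d}{ds}\log\|f(e^{-s}X)\|_{qe^s}=\frac1r\Big(\Ex F_s(X)\log F_s(X)-\Ex\scal{X}{\nabla F_s(X)}\Big) \leq 0.
\]
Integration over $0 \leq s \leq \log(p/q)$ gives part (a).

\bigskip
\noindent\textbf{Notation. } Let $f$ and $F$ be as in the proposition, with $q \geq 2$. We write $\tP$ and $\tE$ for probability and expectation with respect to the density $F(X)$, and we put
\[
\xi=\log F(X), \qquad \zeta=\frac{q\scal{X}{\nabla f(X)}}{f(X)}, \qquad w(y)=e^y\,\Pr(\xi>y).
\]
The proposition states that $\tE(\zeta-\xi) \geq 0$.

\bigskip

By Fubini's theorem, $\int_{\er} w=1$ and
\begin{equation}\label{eq:fubini}
\tP(\xi>T)=w(T)+\int_T^\infty w(y)\,dy, \qquad \tE[\xi;\,\xi>T]=Tw(T)+\int_T^\infty (y+1)w(y)\,dy.
\end{equation}
In particular $w \leq 1$. Also $w(y)=O(e^{-|y|})$, because $\Ex F(X)^2<\infty$. By convexity $\scal{x}{\nabla f(x)} \geq f(x)-f(0)$, and $f(0) \leq \Ex f(X) \leq 1$ by Jensen's inequality. Thus
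\begin{equation}\label{eq:convex}
\zeta \geq q\Big(1-\frac{\Ex f(X)}{f(X)}\Big), \qquad \text{and in particular } \zeta \geq 0 \text{ on } \{\xi>0\}.
\end{equation}
A second lower bound for $\zeta$ comes from the dilation inequality. We use the convention $0\log 0=0$.

\begin{lemma}\label{lem:Delta}
For $-\infty \leq a<b \leq \infty$ we have
\[
\Delta(a,b):=\tE[\zeta;\,a<\xi \leq b]-\int_a^b w(y)\big(y-1-\log w(y)\big)\,dy \geq 0.
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=\int_{-\infty}^x e^y\1_{(a,b]}(y)\,dy$ and $m(y)=\Pr(\xi>y)$. The sets $\{\log F \leq y\}$ are convex, so for $t \geq 1$ inequality \eqref{eq:dil} gives
\[
\Ex\,\phi(\log F(X/t))=\int_a^b e^y\,\Pr(\log F(X/t)>y)\,dy \leq \int_a^b e^ye^{t-1}m(y)^t\,dy,
\]
with equality at $t=1$. We compare the right derivatives at $t=1$, using dominated convergence on both sides. Almost surely $f$ is affine near $X$, and either it is constant there or $\xi \notin \{a,b\}$. Hence the derivative of the left-hand side is $-\tE[\zeta;\,a<\xi \leq b]$. The derivative of the right-hand side is $\int_a^b w(1+\log m)$, and $\log m(y)=\log w(y)-y$.
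\end{proof}

The quantity $\Delta$ is additive over adjacent intervals, so it increases with the interval. By \eqref{eq:fubini},
\begin{equation}\label{eq:key}
\tE[\zeta-\xi;\,\xi>T]=\Delta(T,\infty)+\int_T^\infty w\Big(\log\frac1w-2\Big)dy-Tw(T).
\end{equation}
This also holds for $T=-\infty$, without the last term. The integral in \eqref{eq:key} is nonnegative where $w \leq e^{-2}$. The next lemma shows that a large value of $w$ far to the right is compensated by $\Delta$.

\begin{lemma}\label{lem:peak}
Let $\ve=e^{-16}$. There are absolute constants $T_0 \geq 1$ and $q_1$ such that if $q \geq q_1$ and $w(a) \geq \ve$ for some $a \geq T_0$, then $\Delta(-\infty,\infty) \geq 2$.
\end{lemma}

\begin{proof}
Put $L=2/\ve$ and $\eta=\ve/8$, define $R$ by $e^{1+L-\eta R/2}=\eta$, and let $T_0=\max(2R,8(L+1)/\ve)$. Choose $q_1>R$ such that
\begin{equation}\label{eq:q1}
q\log\Big(1-\frac{(1-\eta)R}{q}\Big) \geq -\Big(1-\frac\eta2\Big)R \qquad \text{for } q \geq q_1.
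\end{equation}
Since $\int w=1$, there is $b \in (a,a+L]$ with $w(b) \leq \ve/2$. Let $W=\{a<\xi \leq b\}$ and $J=\int_a^b w \leq 1$. By \eqref{eq:fubini},
\begin{equation}\label{eq:W}
\tP(W)=J+w(a)-w(b) \geq J+\ve/2.
\end{equation}

We claim that the event $A=W \cap \{\zeta \leq (1-\eta)a\}$ satisfies $\tP(A) \leq \eta$. Let $s=R/a \leq \frac12$ and $t=1/(1-s) \in [1,2]$. On $A$, by convexity,
\[
f(X/t) \geq f(X)-s\scal{X}{\nabla f(X)} \geq f(X)\Big(1-\frac{(1-\eta)R}{q}\Big).
\]
By \eqref{eq:q1} this implies $\log F(X/t)>y$, where $y=a-R+\eta R/2$. We have $\Pr(\xi>y) \leq e^{-y}$ and $t(a-R)=a$. So \eqref{eq:dil}, applied to the set $\{\log F \leq y\}$, gives
\[
\Pr(A) \leq e^{t-1}e^{-ty} \leq e^{1-a-\eta R/2}.
\]
Since $F(X) \leq e^{a+L}$ on $A$, the claim follows from the choice of $R$.

On $W$ we have $\zeta \geq 0$ by \eqref{eq:convex}. The claim and \eqref{eq:W} now give
\[
\tE[\zeta;\,W] \geq (1-\eta)a\,\tP(W \setminus A) \geq a\big(\tP(W)-2\eta\big) \geq a(J+\ve/4).
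\]
On the other hand, $-w\log w \leq 1$, so
\[
\int_a^b w(y)(y-1-\log w(y))\,dy \leq bJ+L \leq aJ+2L.
\]
Therefore $\Delta(a,b) \geq a\ve/4-2L \geq 2$.
\end{proof}

When $F(X)$ is rarely large we will need two elementary inequalities.

\begin{fact}\label{fact:elem}
Let $q \geq 2$ and $T \geq 0$. Then
\begin{align}
e^x-1-q(e^{x/q}-1) &\geq (e^{x/2}-1)^2 && \text{for } x \in \er, \label{eq:elem1}\\
qe^x\Big(e^{-x/q}-1+\frac xq\Big) &\leq \frac{(T+2)^2}{2q}(e^{x/2}-1)^2 && \text{for } x \leq T. \label{eq:elem2}
\end{align}
\end{fact}

\begin{proof}
The two sides of \eqref{eq:elem1} are $\int_0^x(e^y-e^{y/q})\,dy$ and $\int_0^x(e^y-e^{y/2})\,dy$. Their difference is nonnegative for either sign of $x$.

For $x \leq 0$, Taylor's formula bounds the left-hand side of \eqref{eq:elem2} by $x^2e^{x/2}/(2q)$, and
\[
x^2e^{x/2} \leq 16e^{x/2}\sinh^2(x/4)=4(e^{x/2}-1)^2.
\]
For $0 \leq x \leq T$ the left-hand side is at most $x^2e^x/(2q)$. Since $1-e^{-x/2} \geq x/(x+2)$, we have $x^2e^x \leq (x+2)^2(e^{x/2}-1)^2$.
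\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ent}]
Take $\ve$, $T_0$ and $q_1$ from Lemma \ref{lem:peak}. Let $T_1=e^4T_0$ and choose $q_0 \geq \max(q_1,2)$ such that
\begin{equation}\label{eq:q0}
e^{-T_1/q}(1-e^{-2})-\frac{(T_1+2)^2}{2q} \geq \frac12 \qquad \text{for } q \geq q_0.
\end{equation}

\medskip
\noindent\textbf{Case 1. $\tP(\xi>T_0) \geq e^{-2}$.}

By \eqref{eq:key} with $T=-\infty$,
\[
\tE(\zeta-\xi)=\Delta(-\infty,\infty)+\int_{\er} w\log\frac1w\,dy-2,
\]
and the first two terms are nonnegative. If $w(a) \geq \ve$ for some $a \geq T_0$, then the first term is at least $2$ by Lemma \ref{lem:peak}. Otherwise $\log(1/w) \geq 16$ on $[T_0,\infty)$, and $\int_{T_0}^\infty w \geq e^{-2}-\ve \geq \frac18$ by \eqref{eq:fubini}. Then the second term is at least $2$.

\medskip
\noindent\textbf{Case 2. $\tP(\xi>T_0)<e^{-2}$.}

Let $\kappa=q(1-\Ex f(X))$. Since $\Ex e^\xi=1$ and $f(X)=e^{\xi/q}$, inequality \eqref{eq:elem1} gives
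\begin{equation}\label{eq:kappa}
\kappa=\Ex\big[e^\xi-1-q(e^{\xi/q}-1)\big] \geq \Ex(e^{\xi/2}-1)^2.
\end{equation}
We have $e^{T_0} \geq 2$ and $z^2-2 \leq 2(z-1)^2$ for all real $z$. Hence
\[
\int_{T_0}^\infty w(y)\,dy=\Ex(e^\xi-e^{T_0})_+ \leq 2\kappa.
\]
As $\int_{T_0}^{T_1}dy/y=4$, there is $T \in [T_0,T_1]$ with $Tw(T) \leq \kappa/2$. For $y \geq T_0$ we have $w(y) \leq \tP(\xi>y)<e^{-2}$, so \eqref{eq:key} yields
\begin{equation}\label{eq:upper}
\tE[\zeta-\xi;\,\xi>T] \geq -\kappa/2.
\end{equation}
On the event $\{\xi \leq T\}$ we use \eqref{eq:convex}, which can be written as
\[
\zeta-\xi \geq \kappa e^{-\xi/q}-q\Big(e^{-\xi/q}-1+\frac\xi q\Big).
\]
Together with \eqref{eq:elem2}, \eqref{eq:kappa} and \eqref{eq:q0} this gives
\[
\tE[\zeta-\xi;\,\xi \leq T] \geq \kappa e^{-T/q}\,\tP(\xi \leq T)-\frac{(T+2)^2}{2q}\,\kappa \geq \frac\kappa2.
\]
Adding \eqref{eq:upper} we obtain $\tE(\zeta-\xi) \geq 0$.
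\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

Here we use the moment map of Cordero-Erausquin and Klartag \cite{CK}. The curvature bound in the following statement is \cite[Corollary 4.2]{Kol}, see also \cite{Kla}. All the assertions can be found in this form in \cite[Sections 2 and 3]{Mil}.

\begin{theorem}\label{thm:moment}
Let $\mu=e^{-V}dx$ be centered with identity covariance, where $V$ is smooth and $D^2V$ lies between two positive multiples of the identity. Then there is a smooth convex $\varphi:\er^n \to \er$ such that $\nabla\varphi$ pushes the probability measure $\nu=e^{-\varphi}dz$ forward to $\mu$, and the following hold.
\begin{itemize}
\item The metric $g=D^2\varphi$ lies between two positive multiples of the Euclidean one.
\item The Bakry--\'Emery Ricci tensor of $(\er^n,g,\nu)$ is at least $\frac12 g$.
\item Each $\partial_j\varphi$ is an eigenfunction, with eigenvalue $1$, of the nonnegative weighted Laplacian $\mathcal L$ of $(\er^n,g,\nu)$.
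\end{itemize}
\end{theorem}

Assume first that the law of $X$ is as in this theorem. The manifold is complete, so by the Bakry--\'Emery theorem \cite[Chapter 5]{BGL} the Markov semigroup $P_t=e^{-t\mathcal L}$ satisfies
\[
\|P_th\|_{L^p(\nu)} \leq \|h\|_{L^q(\nu)} \qquad \text{for } e^{-t}=\rho:=\frac{q-1}{p-1}.
\]
If $\ell \leq f$ is affine, then
\[
P_t(f \circ \nabla\varphi) \geq P_t(\ell \circ \nabla\varphi)=\ell(\rho\nabla\varphi).
\]
Taking the maximum over the affine functions defining $f$ we get $P_t(f \circ \nabla\varphi) \geq f(\rho\nabla\varphi)$. Hence $\|f(\rho X)\|_p \leq \|f(X)\|_q$.

This inequality is invariant under linear maps, so the assumption on the covariance can be dropped. For general $\mu$ and $\sigma>0$, convolve $\mu$ with the Gaussian measure of covariance $\sigma\,\mathrm{Id}$, multiply by $e^{-\sigma|x|^2/2}$, normalize and recenter. The Hessian of the new potential lies between $\sigma\,\mathrm{Id}$ and $(\sigma+1/\sigma)\mathrm{Id}$. As $\sigma \to 0$, integrals of continuous functions of polynomial growth converge to their integrals with respect to $\mu$. Since $f$ is polyhedral, the inequality passes to the limit.

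\subsection{Chaoses and optimality}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
Let $\rho=\frac{q-1}{p-1}$, or $\rho=\frac qp$ if $q \geq q_0$. We show by induction on $k$ that
\[
\|G(\rho X_1,\ldots,\rho X_k)\|_p \leq \|G(X_1,\ldots,X_k)\|_q
\]
for every $G \geq 0$ which is convex in each of its $k$ arguments separately. Write $Y=(X_2,\ldots,X_k)$. By Theorem \ref{thm:main}, Minkowski's integral inequality and the induction hypothesis,
\begin{align*}
\|G(\rho X_1,\rho Y)\|_p &\leq \big\|\,\|G(X_1,\rho Y)\|_{L^q(X_1)}\big\|_{L^p(Y)} \\
&\leq \big\|\,\|G(X_1,\rho Y)\|_{L^p(Y)}\big\|_{L^q(X_1)} \leq \|G(X_1,Y)\|_q.
\end{align*}
The function $G=\|Q\|_B$ is separately convex and homogeneous of degree $d$, and the corollary follows.
\end{proof}

The last lemma completes the proof of Theorem \ref{thm:main} and shows that part (a) needs a lower bound on $q$.

\begin{lemma}\label{lem:opt}
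Let $X=\cE-1$ and $f_a(x)=(x-a)_+$. If $p \geq q>0$ and $\rho>q/p$, then $\|f_a(\rho X)\|_p/\|f_a(X)\|_q \to \infty$ as $a \to \infty$. Moreover, $\|f_0(\frac23X)\|_3>\|f_0(X)\|_2$.
\end{lemma}

\begin{proof}
For $a \geq 0$ we have $\|f_a(\rho X)\|_p=\rho\,(\Gamma(p+1)e^{-1-a/\rho})^{1/p}$. The ratio is therefore a positive constant times $\exp(a(\frac1q-\frac1{\rho p}))$, which proves the first assertion. After raising both sides to the sixth power, the second one reads $(\frac23)^6(\frac6e)^2>(\frac2e)^3$, that is, $e>\frac{81}{32}$.
\end{proof}

\end{document}
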